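\documentclass[reqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
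\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Sharp detection limits in the multiplicative spiked model\\ with non-Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a low-rank signal can be detected in the spiked covariance model $(I+U\Lambda U^T)^{1/2}X$ with i.i.d.\ non-Gaussian noise $X$. Jung, Chung, and Lee found the best entrywise transformation to apply before principal component analysis (PCA) in this model. We show that the resulting threshold is not optimal: an indefinite combination of two transformed Gram matrices has a Baik--Ben Arous--P\'ech\'e transition at a strictly lower, explicit threshold. For the spherical prior of any fixed rank and for the rank-$1$ Rademacher prior, we prove that no method can detect the signal reliably or recover it below the new threshold. In the whole subcritical regime we also prove that the log likelihood ratio is asymptotically Gaussian. Finally, we construct a polynomial-time test and a rank estimator that attain the optimal error without using the prior.
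\end{abstract}

\section{Introduction}\label{sec:intro}

Spiked random matrices describe high-dimensional data in which a few directions carry a signal and the rest is noise. This paper concerns the rectangular matrix with spiked covariance, or the multiplicative model,
\begin{equation}\label{eq:model}
Y=(I+U\Lambda U^T)^{1/2}X=(I+U\Gamma U^T)X .
\end{equation}
The noise $X$ is $M\times N$ with $M/N\to d_0\in(0,\infty)$, and the entries of $\sqrt N X$ are i.i.d.\ with density $g$ and variance $1$. The spike $U=[\bu(1),\dots,\bu(k)]$ has orthonormal columns. The signal-to-noise ratios (SNRs) $\Lambda=\diag(\lambda_1,\dots,\lambda_k)$ are related to $\Gamma=\diag(\gamma_1,\dots,\gamma_k)$ by $\lambda_\ell=2\gamma_\ell+\gamma_\ell^2$. We first recall what is known, taking $k=1$ for simplicity.

\textbf{Signal detection with Gaussian noise:} The top eigenvalue of $YY^T$ leaves the bulk when $\lambda>\sqrt{d_0}$. This is the Baik--Ben Arous--P\'ech\'e (BBP) transition \cite{BBP,BS}. Above it, principal component analysis (PCA) detects the signal reliably, that is, with vanishing error probability. If $\lambda<\sqrt{d_0}$ and the spike is uniform on the sphere, no test is reliable, and the smallest possible error is known \cite{OMH13}. Testing in this regime is called weak detection.

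\textbf{Signal detection with non-Gaussian noise:} Let $h=-g'/g$, and let $F=\int h^2g>1$ be the Fisher information. Put
\begin{equation}\label{eq:lpm}
\lambda_\pm(\gamma)=\gamma+\frac{\gamma^2F}{2}\pm\frac{\gamma}{2}\sqrt{4F+4\gamma F+\gamma^2F^2},\qquad\text{so that}\quad \lambda_-<0<\lambda<\lambda_+ .
\end{equation}
Jung, Chung, and Lee \cite{JCL21,JCL} applied a function to each entry of $Y$ before running PCA. They showed that the best such function moves the transition to $\lambda_+^2=d_0$. They gave no matching lower bound, and they left open how to use the transformation for weak detection in the model \eqref{eq:model}. Two questions therefore remain:
\begin{itemize}
\item Is $\lambda_+^2=d_0$ the true limit of reliable detection? If not, what is the limit, and can a spectral method reach it?
\item What is the smallest error of a test below the limit, and can it be attained efficiently?
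\end{itemize}

\subsection*{Main contributions}

We answer both questions for every $d_0$, every fixed rank, and arbitrary SNRs, under the assumptions on $g$ made in \cite{JCL}.
\begin{itemize}
\item (Strong detection I) We construct a matrix whose BBP transition occurs at
\begin{equation}\label{eq:threshold}
\lambda_+^2+\lambda_-^2=(2\gamma+\gamma^2F)^2+2\gamma^2(F-1)=d_0 .
\end{equation}
This strictly improves the threshold of \cite[Theorem 3.5]{JCL} for every non-Gaussian $g$. The matrix does not depend on the SNRs. The spike only has to satisfy $\|U\|_\infty\to0$, whereas \cite{JCL} requires decay faster than $N^{-1/4}$ (Theorem \ref{thm:pca}).
\item (Strong detection II) For the spherical prior and the rank-$1$ Rademacher prior, \eqref{eq:threshold} is the information-theoretic threshold for both detection and recovery (Theorem \ref{thm:norec} and Corollary \ref{cor:sharp}).
\item (Weak detection) Below the threshold we give a polynomial-time test whose limiting error is strictly smaller than that of the test in \cite{JCL}. For the same priors it matches the likelihood ratio (LR) test (Theorem \ref{thm:test}). It also yields an optimal estimator of the rank.
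\end{itemize}

Here is the heuristic behind \eqref{eq:threshold}. Let $\by$ be a column of $\sqrt NY$ and let $\beta=\gamma/(1+\gamma)$. For a given delocalized spike $\bu$, the log-LR of $\by$ is approximately
\[
\beta\langle\bu,\by\rangle\langle\bu,h(\by)\rangle-\tfrac12\beta^2F\langle\bu,\by\rangle^2-\log(1+\gamma).
\]
The quadratic form here has rank two and is indefinite. Diagonalizing it produces two entrywise transformations with uncorrelated noise. The first is the one used in \cite{JCL}, and it changes the variance along $\bu$ from $1$ to $1+\lambda_+$. The second \emph{decreases} the variance along $\bu$ to $1+\lambda_-$. A single transformed Gram matrix cannot make full use of both effects, but a weighted difference of two can.

The lower bound requires the second moment of the LR, which has no closed form here and may be infinite. The LR also does not factor over the entries, because the shift of each entry depends on its whole column. For two spikes with a small overlap, we find a change of variables that turns the truncated second moment into the exponential moment of a small quantity. Large overlaps are excluded by a separate argument, which rests on an inequality coupling $\lambda_+$ with $\lambda_-$ (Lemma \ref{lem:Psi}).

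Our test statistic pairs each column with the resolvent built from the preceding columns. It is a martingale under the null, so its central limit theorem (CLT) needs only first-order information on resolvents. Its variance accounts for the whole second moment of the LR, which identifies it with the log-LR.

\subsection*{Related works}

The spiked covariance model goes back to Johnstone \cite{Joh}; see \cite{BBP,BS,BGN} for its outliers. For Gaussian noise, the LR was analyzed in \cite{OMH13,OMH14,EJ,BM}. Entrywise transformations were introduced for additive models in \cite{LKZ,PWBM}. With non-Gaussian noise, the Gaussian limit of the log-LR is known for rank-$1$ spiked Wigner matrices \cite{CLL,CHL} and for the rank-$1$ additive rectangular model $\sqrt\lambda\bu\bv^T+X$ \cite{CL}. These results do not cover \eqref{eq:model}, for which \cite{JCL21,JCL} are the best results we know.

Spectral methods that combine several views of a signal were studied recently in \cite{DHL,YSL}. In particular, Du, Hu, and Lepsveridze \cite{DHL} treat Gaussian two-view models by tuning the matrix at the critical parameter and bounding its edge with Gordon's inequality. We use both devices. The matrix $h(Y)Y^T$ is familiar from independent component analysis \cite{AC}.

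Several other ideas in the proofs have earlier sources. Conditioning on the variance along the spike is due to Perry, Wein, Bandeira, and Moitra \cite{PWBM}, and the function $\Psi$ in Appendix \ref{app:norec} is a dual form of their exponent for one Gaussian Wishart matrix. Identifying an LR by saturating its second moment is the principle of small subgraph conditioning \cite{Jan,BM}. Martingales were used for free energy fluctuations in \cite{CN}, and moving the spectral parameter while adding columns is in the spirit of \cite{BSS}.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} defines the model and recalls the earlier results. Section \ref{sec:pca} presents the spectral method and its optimality, and Section \ref{sec:weak} treats weak detection and rank estimation. The underlying CLTs are stated in Section \ref{sec:clt}, and Section \ref{sec:concl} lists what remains open. Appendix \ref{app:ex} compares the thresholds in examples. The proofs are in Appendices \ref{app:pca} and \ref{app:clt}.

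\section{Preliminaries}\label{sec:prelim}

\subsection{Definition of the model}

\begin{assump}[Noise]\label{ass:noise}
The density $g$ is smooth, positive, even, and not Gaussian. It has variance $1$ and finite moments of all orders. The function $h=-g'/g$ and each of its derivatives grow at most polynomially.
\end{assump}

We write $x$ for a variable with density $g$ and abbreviate $\E f=\E f(x)$. Integration by parts gives $\E[fh]=\E f'$ if $f$ and $f'$ grow at most polynomially. Hence $\E[xh]=1$, $\E h'=\E h^2=F$, and $F-1=\E(h-x)^2>0$.

\begin{defn}[Multiplicative model]\label{def:model}
Let $\bx_1,\dots,\bx_N\in\R^M$ have i.i.d.\ entries $x_{ij}$ with a density $g$ as in Assumption \ref{ass:noise}. Let $U\in\R^{M\times k}$ be independent of them, with $U^TU=I_k$. Fix $k\ge0$ and $\gamma_1\ge\dots\ge\gamma_k>0$. We observe $\by_j=(I+U\Gamma U^T)\bx_j$, and we set $Y=N^{-1/2}[\by_1,\dots,\by_N]$. The spike is \emph{delocalized} if $\|U\|_\infty:=\max_{i,\ell}|u_i(\ell)|\to0$ in probability.
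\end{defn}

The case $k=0$ is the null model. All limits are taken as $N\to\infty$ with $M/N\to d_0$.

\begin{ex}\label{ex:prior}
Our optimality statements apply to the following delocalized priors:
\begin{enumerate}
\item the spherical prior, where $U$ is a uniformly distributed orthonormal $k$-frame;
\item for $k=1$, the Rademacher prior, where $\bu$ is uniform on $\{\pm M^{-1/2}\}^M$.
\end{enumerate}
\end{ex}

\subsection{Principal component analysis}\label{sec:two}

Define
\[
q(x)=\Big(x,\ \frac{h(x)-x}{\sqrt{F-1}}\Big)^T,\qquad a=(1,0)^T,\qquad b=(1,\sqrt{F-1})^T .
\]
Then $x=a^Tq$, $h=b^Tq$, $\E[qq^T]=I_2$, $\E[xq]=a$, and $\E q'=b$. For $\gamma>0$ and $\beta=\gamma/(1+\gamma)$, let
\begin{equation}\label{eq:DT}
D_\gamma=\gamma(ab^T+ba^T)+\gamma^2bb^T,\qquad T_\gamma=\beta(ab^T+ba^T)-\beta^2Faa^T .
\end{equation}
We have $I+D_\gamma=(I+\gamma ba^T)(I+\gamma ab^T)$ and $a^Tb=1$. It follows that $I+D_\gamma$ is positive definite, and
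\[
\Tr D_\gamma=2\gamma+\gamma^2F,\qquad \det(I+D_\gamma)=(1+\gamma)^2,\qquad T_\gamma=I-(I+D_\gamma)^{-1}.
\]
Thus $D_\gamma$ has the eigenvalues $\lambda_\pm$ in \eqref{eq:lpm}, and $T_\gamma$ has the eigenvalues $\theta_\pm=\lambda_\pm/(1+\lambda_\pm)$.

In this notation, the effective SNR computed in \cite{JCL} for the transformation $c^Tq$ with $\|c\|=1$ is $c^TD_\gamma c$. Theorem 3.5 of \cite{JCL} takes $c$ to be the top eigenvector, and it finds an outlier if $\lambda_+^2>d_0$ and none if $\lambda_+^2<d_0$. Our results involve instead
\begin{equation}\label{eq:K}
K(\gamma,\gamma')=\Tr(D_\gamma D_{\gamma'})=2(1+F)\gamma\gamma'+2F\gamma\gamma'(\gamma+\gamma')+F^2\gamma^2\gamma'^2 .
\end{equation}
It increases strictly in each argument, and $K(\gamma,\gamma)=\lambda_+^2+\lambda_-^2$. We define the critical value $\gamma_c>0$ by
\[
K(\gamma_c,\gamma_c)=d_0 .
\]

\subsection{Linear spectral statistics}

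Fix $\omega>0$, let $\lambda=2\omega+\omega^2$, and let $\boldsymbol H_k$ be the hypothesis $\Gamma=\omega I_k$. The error of a test between $\boldsymbol H_{k_1}$ and $\boldsymbol H_{k_2}$, where $k_1<k_2$, is the sum of its Type-I and Type-II errors. For $\lambda^2<d_0$, the best linear spectral statistic of $YY^T$ has the limiting error \cite[Section 4.2]{JCL}
\begin{equation}\label{eq:old}
\erfc\Big((k_2-k_1)\sqrt{V_{\rm LSS}/8}\Big),\qquad
V_{\rm LSS}=-\frac12\log\Big(1-\frac{\lambda^2}{d_0}\Big)-\frac{\lambda^2}{2d_0}+\frac{\lambda^2}{d_0(\E x^4-1)},
\end{equation}
where $\erfc(t)=\frac2{\sqrt\pi}\int_t^\infty e^{-s^2}\dd s$.

\section{Main result I - Optimal PCA}\label{sec:pca}

\subsection{PCA with two entrywise transformations}

For $\by\in\R^M$, let $h(\by)$ be the vector with entries $h(y_i)$, and let $q(\by)$ be the $M\times2$ matrix with rows $q(y_i)^T$. For $\omega>0$, $\beta=\omega/(1+\omega)$, and $0\le n\le N$, define
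\begin{equation}\label{eq:S}
S_n(\omega)=\frac1N\sum_{j\le n}q(\by_j)T_\omega q(\by_j)^T
=\frac1N\sum_{j\le n}\Big(\beta\by_jh(\by_j)^T+\beta h(\by_j)\by_j^T-\beta^2F\by_j\by_j^T\Big).
\end{equation}
For $n\approx\tau N$, the spectrum is described by
\begin{equation}\label{eq:z}
D_\omega(w)=(T_\omega^{-1}-wI)^{-1},\qquad z_\tau(w)=\frac{d_0}{w}+\tau\Tr D_\omega(w)\qquad(0<w<1/\theta_+).
\end{equation}
Note that $D_\omega(1)=D_\omega$ and $\frac{\dd}{\dd w}D_\omega(w)=D_\omega(w)^2$. The function
\[
w^2\Tr D_\omega(w)^2=\sum_\pm\Big(\frac{w\theta_\pm}{1-w\theta_\pm}\Big)^2
\]
increases strictly from $0$ to $\infty$. Let $w_*=w_*(\omega)$ be the point where it equals $d_0$. For $\tau\le1$, the function $z_\tau$ decreases strictly on $(0,w_*]$. We have $w_*=1$ if $\omega=\gamma_c$, and $w_*>1$ if $\omega<\gamma_c$.

We run PCA on $S=S_N(\gamma_c)$, which depends only on the data, $g$, and $d_0$.

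\begin{thm}\label{thm:pca}
Let $Y$ be as in Definition \ref{def:model} with a delocalized spike. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $S$, with orthonormal eigenvectors $\wt\bu(1),\wt\bu(2),\dots$. Write $D(w)$ and $z(w)$ for the functions in \eqref{eq:z} with $\omega=\gamma_c$ and $\tau=1$, and let $z_+=z(1)=d_0+2\gamma_c+\gamma_c^2F$. Then $\mu_{k+1}\to z_+$ in probability, and the following limits hold in probability for $1\le\ell\le k$.
\begin{itemize}
\item If $\gamma_\ell>\gamma_c$, the equation $w\Tr(D(w)D_{\gamma_\ell})=d_0$ has a unique solution $w_\ell\in(0,1)$, and
\[
\mu_\ell\to z(w_\ell)>z_+,\qquad
\sum_{m:\,\gamma_m=\gamma_\ell}\langle\wt\bu(m),\bu(\ell)\rangle^2\to\frac{d_0-w_\ell^2\Tr D(w_\ell)^2}{d_0+w_\ell^2\Tr(D(w_\ell)^2D_{\gamma_\ell})}>0 .
\]
\item If $\gamma_\ell\le\gamma_c$, then $\mu_\ell\to z_+$ and $\langle\wt\bu(\ell),\bu(\ell)\rangle\to0$.
\end{itemize}
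\end{thm}

Since $\lambda_-\ne0$, there is always an interval of SNRs with $\lambda_+^2<d_0<\lambda_+^2+\lambda_-^2$. On this interval the transformed PCA of \cite{JCL} fails, while $S$ detects the spike and partly recovers it. The proof is in Appendix \ref{app:bbp}.

\subsection{Optimality of the threshold}

The next result shows that a spike missed by $S$ is missed by every estimator, however strong the other spikes are.

\begin{thm}\label{thm:norec}
Let $\gamma_\ell\le\gamma_c$. Suppose that for all unit vectors $\bv$ and all $t>0$, almost surely,
\begin{equation}\label{eq:tail}
\p\big(|\langle\bu(\ell),\bv\rangle|\ge t\ \big|\ \bu(m),\,m\ne\ell\big)\le2e^{-(M-k)t^2/2}.
\end{equation}
Then $\E\langle\wh\bu,\bu(\ell)\rangle^2\to0$ for every unit vector $\wh\bu$ computed from $Y$, the columns $\bu(m)$ with $m\neq\ell$, and independent randomness.
\end{thm}

Both priors in Example \ref{ex:prior} satisfy \eqref{eq:tail}, by the standard bound on spherical caps and by Hoeffding's inequality, respectively. Theorem \ref{thm:norec} is proved in Appendix \ref{app:norec}.

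\begin{cor}\label{cor:sharp}
For the priors in Example \ref{ex:prior}, the model can be reliably distinguished from the null model if $\gamma_1>\gamma_c$, and it cannot if $\gamma_1<\gamma_c$.
\end{cor}

\begin{proof}
If $\gamma_1>\gamma_c$, then $\mu_1$ has different limits in the two models by Theorem \ref{thm:pca}. If $\gamma_1<\gamma_c$, the two laws are contiguous by Theorem \ref{thm:LR} below.
\end{proof}

\section{Main result II - Weak detection}\label{sec:weak}

\subsection{Signal detection in rank-$k$ spiked models}

Let $\omega<\gamma_c$, and fix $\delta$ with $0<\delta<z_1(1)-z_1(w_*)$. For $0\le n\le N$, set
\begin{equation}\label{eq:Gn}
G_n(\omega)=\Big(\big(d_0+\tfrac nN(2\omega+\omega^2F)\big)I-S_n(\omega)\Big)^{-1}
\end{equation}
if all eigenvalues of the matrix being inverted are at least $\delta$, and set $G_n(\omega)=0$ otherwise. Let $\check G_n(\omega)$ be $G_n(\omega)$ with its diagonal replaced by zeros. Introduce the even, centered function
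\[
s_\omega(x)=\omega\big(xh(x)-1\big)+\frac{\omega^2}2\big(h(x)^2-h'(x)\big).
\]
Our test statistic is
\begin{equation}\label{eq:L}
L_\omega=\frac1M\sum_{i,j}s_\omega(y_{ij})+\frac1N\sum_{n=1}^N\Big(\omega\by_n+\frac{\omega^2}2h(\by_n)\Big)^T\check G_{n-1}(\omega)\,h(\by_n).
\end{equation}
It can be computed in polynomial time, and it depends on neither the prior nor the rank. For $\omega,\gamma<\gamma_c$, let
\begin{equation}\label{eq:V}
V(\omega,\gamma)=-\frac12\log\Big(1-\frac{K(\omega,\gamma)}{d_0}\Big)-\frac{K(\omega,\gamma)}{2d_0}+\frac{\E[s_\omega s_\gamma]}{d_0},\qquad V_\omega=V(\omega,\omega).
\end{equation}

\begin{algorithm}[ht]
\caption{Hypothesis test between $\boldsymbol H_{k_1}$ and $\boldsymbol H_{k_2}$}\label{alg:test}
\begin{algorithmic}
\STATE \textbf{Data}: $Y$, density $g$, parameters $\omega$, $k_1<k_2$
\STATE Compute $L_\omega$ from \eqref{eq:L} and $V_\omega$ from \eqref{eq:V}
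\IF{$L_\omega\le(k_1+k_2)V_\omega/2$} \STATE \textbf{Accept} $\boldsymbol H_{k_1}$
\ELSE \STATE \textbf{Accept} $\boldsymbol H_{k_2}$
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:test}
Let $\omega<\gamma_c$. For any delocalized spike, $L_\omega\Rightarrow\caN(kV_\omega,V_\omega)$ under $\boldsymbol H_k$, and the error of Algorithm \ref{alg:test} converges to
\[
\erfc\Big((k_2-k_1)\sqrt{V_\omega/8}\Big).
\]
For the priors in Example \ref{ex:prior}, no test has a smaller limiting error.
\end{thm}

\begin{proof}
The Gaussian limit, and hence the error, follows from Theorem \ref{thm:CLT}. By Theorem \ref{thm:LR}, the laws under $\boldsymbol H_0$, $\boldsymbol H_{k_1}$, and $\boldsymbol H_{k_2}$ are mutually contiguous. The same theorem shows that the log-LR of $\boldsymbol H_{k_2}$ against $\boldsymbol H_{k_1}$ is
\[
(k_2-k_1)\big(L_\omega-(k_1+k_2)V_\omega/2\big)+o_\p(1)
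\]
under each of them. So Algorithm \ref{alg:test} agrees with the Neyman--Pearson test with probability $1-o(1)$.
\end{proof}

\begin{rem}
The error is strictly smaller than \eqref{eq:old}. Indeed, $K(\omega,\omega)>\lambda^2$, and $-\log(1-t)-t$ increases on $(0,1)$. Moreover, $\E[s_\omega(x^2-1)]=\lambda$, so $\E s_\omega^2\ge\lambda^2/(\E x^4-1)$ by the Cauchy--Schwarz inequality. Hence $V_\omega>V_{\rm LSS}$. As $\omega\uparrow\gamma_c$ our error tends to $0$, while \eqref{eq:old} stays bounded away from $0$.
\end{rem}

\subsection{Rank estimation}

If the rank is unknown, let $\kappa$ be the nonnegative integer closest to $L_\omega/V_\omega$. By Theorem \ref{thm:test}, $\p(\kappa\ne k)$ tends to $\erfc(\sqrt{V_\omega/8})$ for $k\ge1$, and to half of this value for $k=0$.

Suppose now that $k$ is uniform on $\{0,\dots,k_{\max}\}$ and that the prior is spherical. By Theorem \ref{thm:LR}, the log-LR of $\boldsymbol H_k$ against $\boldsymbol H_0$ is $kL_\omega-k^2V_\omega/2+o_\p(1)$. Hence $\min(\kappa,k_{\max})$ equals the posterior mode with probability $1-o(1)$, and no estimator of the rank has a smaller limiting error.

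\section{Central limit theorems}\label{sec:clt}

The first theorem allows distinct SNRs, and the parameter $\omega$ of the statistic need not match any of them.

\begin{thm}\label{thm:CLT}
Suppose that $k=0$, or that the spike is delocalized and $\gamma_1<\gamma_c$. Then the finite-dimensional distributions of $(L_\omega)_{0<\omega<\gamma_c}$ converge to those of a Gaussian process with mean $\sum_{\ell=1}^kV(\omega,\gamma_\ell)$ and covariance $V(\omega,\omega')$.
\end{thm}

Let $\p_0$ be the law of $Y$ in the null model and $\p_U$ its law for a given spike $U$. Let $\p_1=\int\p_U\,\pi(\dd U)$ be its law under a prior $\pi$. We write $\caL_U=\dd\p_U/\dd\p_0$ and $\caL=\dd\p_1/\dd\p_0$.

\begin{thm}\label{thm:LR}
Let $\pi$ be a prior in Example \ref{ex:prior}, let $\gamma_1<\gamma_c$, and put $V_\Gamma=\sum_{\ell,m}V(\gamma_\ell,\gamma_m)$. Then $\p_0$ and $\p_1$ are mutually contiguous, and under either law
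\[
\log\caL=\sum_{\ell=1}^kL_{\gamma_\ell}-\frac{V_\Gamma}2+o_\p(1).
\]
In particular, $\log\caL\Rightarrow\caN(-V_\Gamma/2,V_\Gamma)$ under $\p_0$, and $\log\caL\Rightarrow\caN(V_\Gamma/2,V_\Gamma)$ under $\p_1$.
\end{thm}

Both theorems are proved in Appendix \ref{app:clt}.

\section{Conclusion and future works}\label{sec:concl}

With non-Gaussian noise, the effective SNR of the multiplicative model is $(\lambda_+^2+\lambda_-^2)^{1/2}$ rather than $\lambda_+$. For the priors in Example \ref{ex:prior}, polynomial-time methods attain both the threshold and the optimal error below it.

Our procedures use the density $g$, and it would be useful to estimate $g$ from the data. We have not treated testing exactly at $\gamma_1=\gamma_c$, or lower bounds for sparse priors. We also do not claim that the overlap in Theorem \ref{thm:pca} is the largest possible above the threshold.

\appendix

\section{Examples}\label{app:ex}

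For the multiplicative model, \cite[Appendix A]{JCL} considers a bimodal Gaussian mixture with $F\approx5.156$ and $d_0=1/2$. The critical SNR $\lambda$ is then about $0.707$ for ordinary PCA, $0.388$ for the best entrywise transformation, and $0.376$ for the matrix $S$.

The gain is larger for weak signals. At a fixed SNR, the critical ratio $N/M$ drops from $1/\lambda_+^2$ to $1/(\lambda_+^2+\lambda_-^2)$. As $\gamma\to0$ we have $\lambda_\pm\sim\gamma(1\pm\sqrt F)$, so the fraction of samples saved tends to
\[
\frac{(\sqrt F-1)^2}{2(F+1)} .
\]
This is about $13\%$ for the density above and $40\%$ for $F=100$, and it tends to $1/2$ as $F\to\infty$.

\section{Proof of theorems for the optimal PCA}\label{app:pca}

\subsection{Preliminaries}

We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and ``w.h.p.'' for ``with probability $1-o(1)$''. The notation $\xi=O_\prec(\zeta)$ means that $\p(|\xi|>N^\epsilon\zeta)\le N^{-C}$ for all $\epsilon,C>0$ and all large $N$, uniformly in the indices. Constants may depend on $g$, $d_0$, $k$, $\Gamma$, $\omega$, and $\delta$. In the proofs of Theorems \ref{thm:pca} and \ref{thm:CLT} we condition on the spike, so we may assume that $U$ is deterministic with $\|U\|_\infty\to0$. Its rows are denoted by $U_i\in\R^k$.

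Let $f_1,f_2$ be centered functions of polynomial growth, and let $\bx$ be a noise column. For deterministic $\bv$ and $A$ and every $p<\infty$,
\begin{equation}\label{eq:LDE}
\|\bv^Tf_1(\bx)\|_p\le C_p\|\bv\|,\qquad \big\|f_1(\bx)^TAf_2(\bx)-\E[f_1f_2]\Tr A\big\|_p\le C_p\|A\|_F .
\end{equation}
Both bounds follow from Burkholder's inequality, applied in the second case to the diagonal and the two triangular parts separately. By \cite{YBK}, the $M\times N$ matrix $(f_1(x_{ij}))$ has norm at most $C\sqrt N$ w.h.p. We also need two comparison theorems.

\begin{lem}[Gordon \cite{Gor}]\label{lem:gordon}
Let $(\mathsf X_{ij})$ and $(\mathsf Y_{ij})$ be finite centered Gaussian arrays with $\E[\mathsf X_{ij}\mathsf X_{i'j'}]\ge\E[\mathsf Y_{ij}\mathsf Y_{i'j'}]$, with equality when $i=i'$. Then, for all real $\psi_{ij}$ and $c$,
\[
\p\big(\max_i\min_j(\mathsf X_{ij}+\psi_{ij})\le c\big)\ge\p\big(\max_i\min_j(\mathsf Y_{ij}+\psi_{ij})\le c\big).
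\]
\end{lem}

\begin{lem}[{\cite[Theorem 2.6]{BvH}}]\label{lem:BvH}
Let $H=H_0+\sum_iH_i$ be an $m\times m$ self-adjoint matrix, where $H_0$ is deterministic and the $H_i$ are independent, centered, and self-adjoint with $\|H_i\|\le R$. Let $H^{\rm G}$ be Gaussian with the same mean and covariance. Put $\sigma^2=\|\E(H-H_0)^2\|$ and $\sigma_*^2=\sup_{\|\bv\|=\|\bv'\|=1}\E|\langle\bv,(H-H_0)\bv'\rangle|^2$. With probability at least $1-me^{-t}$, the Hausdorff distance between the spectra of $H$ and $H^{\rm G}$ is at most
\[
C\big(\sigma_*t^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\big),
\]
where $C$ is universal.
\end{lem}

\subsection{Linear approximation and the upper edge}

Fix $\omega>0$, and write $T=T_\omega$, $D(w)=D_\omega(w)$, and $S_n=S_n(\omega)$. Define
\[
Z_j=q(\bx_j),\qquad\wh Z_j=Z_j+U\Gamma U^T\bx_jb^T,\qquad S_n^0=\frac1N\sum_{j\le n}Z_jTZ_j^T,\qquad\wh S_n=\frac1N\sum_{j\le n}\wh Z_jT\wh Z_j^T .
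\]

\begin{lem}\label{lem:linear}
There is a constant $C_0$ such that $\max_n\|\wh S_n\|\le C_0$ w.h.p. Moreover, $\max_n\|S_n-\wh S_n\|\to0$ in probability.
\end{lem}

\begin{proof}
The matrix $[\wh Z_1,\dots,\wh Z_N]$ has norm $O(\sqrt N)$ w.h.p., which gives the first claim. Let $\xi_{\ell j}=\langle\bu(\ell),\bx_j\rangle$ and $\Delta_{ij}=y_{ij}-x_{ij}=\sum_\ell\gamma_\ell u_i(\ell)\xi_{\ell j}$. For the second claim it suffices to show that the matrix with entries
\[
h(y_{ij})-h(x_{ij})-F\Delta_{ij}=\mathcal E_{ij}\Delta_{ij}+\mathcal R_{ij},\qquad\mathcal E_{ij}=h'(x_{ij})-F,
\]
has norm $o_\p(\sqrt N)$. Taylor's theorem and \eqref{eq:LDE} give $\E\|\mathcal R\|_F^2\le CN\sum_i\|U_i\|^4=o(N)$. The other term is the matrix $\sum_\ell\gamma_\ell\diag(\bu(\ell))\,\mathcal E\diag(\xi_{\ell1},\dots,\xi_{\ell N})$. Fix $B>0$. In the $\ell$-th summand, the columns with $|\xi_{\ell j}|\le B$ contribute at most $CB\|U\|_\infty\|\mathcal E\|=o_\p(\sqrt N)$ to the norm. The remaining columns have expected squared Frobenius norm at most $CN/B^2$. Now let $B\to\infty$.
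\end{proof}

\begin{lem}\label{lem:edge}
Let $0<\tau\le1$, $n=\lfloor\tau N\rfloor$, and $0<w<1/\theta_+$. Then $\lambda_{\max}(S^0_n)\le z_\tau(w)+o_\p(1)$.
\end{lem}

\begin{proof}
Suppose first that the $Z_j$ have i.i.d.\ standard Gaussian entries. Then $S_n^0=N^{-1}\sum_\pm\theta_\pm Q_\pm Q_\pm^T$, where $Q=[Q_+,Q_-]$ is a standard Gaussian $M\times2n$ matrix. Since $\theta_-<0<\theta_+$, writing $\bp=(\bp_+,\bp_-)$ we have
\[
\lambda_{\max}(S_n^0)=\max_{\|\bv\|=1,\ \bp_+}\ \min_{\bp_-}\Big(\frac2{\sqrt N}\bv^TQ\bp-\sum_\pm\frac{\|\bp_\pm\|^2}{\theta_\pm}\Big).
\]
W.h.p.\ we may restrict $\bp_\pm$ to balls of a large constant radius. Let $g_0\in\R$, $\bg\in\R^M$, and $\bg_\pm\in\R^n$ be independent standard Gaussians, and consider
\[
\mathsf X=\bv^TQ\bp+g_0\|\bp\|,\qquad\mathsf Y=\|\bp\|\,\bg^T\bv+\sum_\pm\bg_\pm^T\bp_\pm .
\]
Their covariances differ by $(1-\langle\bv,\bv'\rangle)(\|\bp\|\|\bp'\|-\langle\bp,\bp'\rangle)$, which is nonnegative and vanishes for $\bv=\bv'$. The term with $g_0$ contributes $o_\p(1)$. By Lemma \ref{lem:gordon}, applied on finite nets, it suffices to bound the max-min with $\mathsf Y$ in place of $\bv^TQ\bp$. Use $2N^{-1/2}\|\bp\|\bg^T\bv\le\|\bg\|^2/(Nw)+w\|\bp\|^2$, and optimize over $\bp_+$ and $\bp_-$ separately. The optimizers lie in the balls w.h.p., and the resulting bound is
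\[
\frac{\|\bg\|^2}{Nw}+\sum_\pm\frac{\|\bg_\pm\|^2}N\frac{\theta_\pm}{1-w\theta_\pm}=z_\tau(w)+o_\p(1).
\]

In the general case, condition on $\max_{i,j}|x_{ij}|\le N^\epsilon$, which holds w.h.p. For small $\epsilon$, the vectors $q(x_{ij})$ are then i.i.d., symmetric, and bounded by $N^{1/4}$, with covariance $\Sigma_N\to I_2$. Multiplying them by $\Sigma_N^{-1/2}$ changes $S_n^0$ by $o_\p(1)$, so we may assume that $\Sigma_N=I_2$. Consider
\[
H(z)=\begin{pmatrix}zI&\mathbf Z\\ \mathbf Z^T&I_n\otimes T^{-1}\end{pmatrix},\qquad\mathbf Z=N^{-1/2}[Z_1,\dots,Z_n].
\]
The Schur complement of the lower block is $z-S_n^0$. Fix $\eta>0$ and a constant $C$ with $\|S_n^0\|\le C$ w.h.p. For $z\in[z_\tau(w)+\eta,C]$, the Gaussian case shows that $\|H^{\rm G}(z)^{-1}\|\le C_\eta$ w.h.p. Apply Lemma \ref{lem:BvH} with one summand for each pair $(i,j)$ and with $t=2\log N$. Here $\sigma=O(1)$, $\sigma_*=O(N^{-1/2})$, and $R=O(N^{-1/4})$, so $\|H(z)^{-1}\|\le2C_\eta$ w.h.p. Since $H(z)$ is $1$-Lipschitz in $z$, a finite grid shows that w.h.p.\ $S_n^0$ has no eigenvalue in this interval.
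\end{proof}

\subsection{Resolvent estimates}

Let $\mathcal K=\sum_\ell\Tr(D(w)D_{\gamma_\ell})\,\bu(\ell)\bu(\ell)^T$. Primed objects such as $G'$ and $D'$ refer to a second pair of parameters $(\omega',w')$.

\begin{lem}\label{lem:flow}
Let $0<\tau\le1$ and $G=(z_\tau(w)-S_{\lfloor\tau N\rfloor})^{-1}$. For sufficiently small $w,w'>0$ and any deterministic unit vectors $\bv,\bv'$, the following limits hold in probability:
\[
\frac1N\Tr G\to w,\qquad\frac1N\Tr GG'\to\Big(\frac{d_0}{ww'}-\tau\Tr D_\omega(w)D_{\omega'}(w')\Big)^{-1},\qquad
\bv^T\Big[G-\Big(\frac{d_0}w-\tau\mathcal K\Big)^{-1}\Big]\bv'\to0 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:linear} we may replace $S_n$ by $\wh S_n$. We may also replace $d_0$ by $d=M/N$. Write $D=D(w)$ and $z^{(n)}=d/w+(n/N)\Tr D$. Put
\[
\wh G_n=(z^{(n)}-\wh S_n)^{-1},\qquad\wh G_n^+=(z^{(n+1)}-\wh S_n)^{-1}=\wh G_n-N^{-1}(\Tr D)\wh G_n^2+O(N^{-2})
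\]
if $\|\wh S_n\|\le C_0$, and let both be $0$ otherwise. For small $w$ their norms are at most $2w/d$. Thus $p_n=N^{-1}\Tr\wh G_n$ lies in $[0,2w]$, where $D(\cdot)$ is Lipschitz.

The matrix $Z=\wh Z_{n+1}$ is independent of $\wh S_n$. From \eqref{eq:LDE}, and from $\bx_j=Z_ja$ for the last identity, we get for deterministic $A$ and $\bv$
\begin{equation}\label{eq:Zhat}
Z^TAZ=(\Tr A)I_2+O_\prec(\sqrt N\|A\|),\qquad\|Z^T\bv\|_p\le C_p\|\bv\|,\qquad\E[ZDZ^T]=(\Tr D)I+\mathcal K .
\end{equation}
The recursions below hold on the event that all $\wh S_n$ and $\wh S_n'$ have norm at most $C_0$. By the Woodbury identity,
\begin{equation}\label{eq:wood}
\wh G_{n+1}=\wh G_n^++\frac1N\wh G_n^+Z\wh D_nZ^T\wh G_n^+,\qquad
\wh D_n=\Big(T^{-1}-\frac1NZ^T\wh G_n^+Z\Big)^{-1}=D(p_n)+O_\prec(N^{-1/2}).
\end{equation}
Taking the trace gives
\[
p_{n+1}-p_n=N^{-2}\Tr\wh G_n^2\,\big(\Tr D(p_n)-\Tr D(w)\big)+O_\prec(N^{-3/2}).
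\]
Since $p_0=w$, Gronwall's inequality gives $p_n=w+O_\prec(N^{-1/2})$. This proves the first limit and shows that $\wh D_n=D+O_\prec(N^{-1/2})$.

Next, insert \eqref{eq:wood} into $r_{n+1}=N^{-1}\Tr\wh G_{n+1}\wh G_{n+1}'$. By \eqref{eq:Zhat}, the terms with one rank-two correction cancel those that come from the shifts of the spectral parameters. Only the product of the two corrections remains, and
\[
r_{n+1}-r_n=N^{-1}\Tr(DD')\,r_n^2+O_\prec(N^{-3/2}),\qquad r_0=ww'/d .
\]
This is an Euler scheme for $\dot r=\Tr(DD')r^2$, whose solution is the second limit.

Finally, \eqref{eq:Zhat} and \eqref{eq:wood} give
\[
\bv^T(\wh G_{n+1}-\wh G_n)\bv'=\frac1N\bv^T\wh G_n\mathcal K\wh G_n\bv'+\frac1N\bv^T\wh G_n\big(ZDZ^T-\E[ZDZ^T]\big)\wh G_n\bv'+O_\prec(N^{-3/2}).
\]
The middle terms are martingale differences with $L^2$ norm $O(1/N)$. By Doob's inequality, their partial sums are uniformly $o_\p(1)$. The matrix $\Pi_\tau=(d/w-\tau\mathcal K)^{-1}$ solves $\dot\Pi=\Pi\mathcal K\Pi$ with $\Pi_0=\wh G_0$. The third limit follows from Gronwall's inequality, applied to the maximum of $|\bv_1^T(\wh G_n-\Pi_{n/N})\bv_2|$ over $\bv_1,\bv_2\in\{\bv,\bv',\bu(1),\dots,\bu(k)\}$.
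\end{proof}

We extend these limits by the following \emph{continuation principle}. Suppose that random functions on a connected open subset of $\mathbb C$ are w.h.p.\ analytic and bounded by a constant. Suppose that at each point of an interval they converge in probability to a deterministic function that is analytic on the whole set. Then they converge in probability locally uniformly on the set, together with their derivatives. This is Vitali's theorem, applied along almost surely convergent subsequences.

Let $n=\lfloor\tau N\rfloor$, complete $U$ to an orthogonal matrix $[U,U_\perp]$, and define
\[
\caM(z)=z-U^TS_nU-U^TS_nU_\perp(z-U_\perp^TS_nU_\perp)^{-1}U_\perp^TS_nU,
\]
so that $U^T(z-S_n)^{-1}U=\caM(z)^{-1}$. Since $U_\perp^T\wh Z_j=U_\perp^TZ_j$, Lemmas \ref{lem:linear} and \ref{lem:edge} give
\begin{equation}\label{eq:compress}
\lambda_{\max}(U_\perp^TS_nU_\perp)\le z_\tau(w_*)+o_\p(1).
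\end{equation}
Hence $\caM(z_\tau(w))$ is w.h.p.\ analytic and bounded in a complex neighborhood of any compact subinterval of $(0,w_*)$. Lemma \ref{lem:flow} and the continuation principle yield, in such a neighborhood,
\begin{equation}\label{eq:M}
\caM(z_\tau(w))\to\diag(m_1(w),\dots,m_k(w)),\qquad m_\ell(w)=\frac{d_0}w-\tau\Tr(D(w)D_{\gamma_\ell}).
\end{equation}
Inertia is additive under Schur complements. So if $0<w<w_*$ and no $m_\ell(w)$ vanishes, then w.h.p.
\begin{equation}\label{eq:count}
\#\{\text{eigenvalues of $S_n$ in }[z_\tau(w),\infty)\}=\#\{\ell:m_\ell(w)<0\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:pca}}\label{app:bbp}

Take $\omega=\gamma_c$ and $\tau=1$, so that $w_*=1$. On $(0,1]$ we have $z'(w)\le0$ and
\[
m_\ell'(w)=z'(w)-\Tr\big(D(w)^2(I+D_{\gamma_\ell})\big)<0 .
\]
Also $m_\ell(0+)=\infty$ and $m_\ell(1)=d_0-K(\gamma_c,\gamma_\ell)$. So $m_\ell$ has a zero $w_\ell\in(0,1)$ exactly when $\gamma_\ell>\gamma_c$, and this zero is unique and simple.

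We next order the zeros. Since $D(w)-T$ is positive semidefinite, $b^TD(w)b\ge b^TTb=\beta(2-\beta)F>0$. Hence $\gamma^{-1}\Tr(D(w)D_\gamma)=2a^TD(w)b+\gamma\, b^TD(w)b$ increases with $\gamma$. If $\gamma_\ell>\gamma_j>\gamma_c$, it follows that $m_\ell(w_j)<0$, and so $z(w_\ell)>z(w_j)$. Now \eqref{eq:count} gives $\mu_\ell\to z(w_\ell)$ when $\gamma_\ell>\gamma_c$, and all other eigenvalues are at most $z_++o_\p(1)$.

Integrate $(\caM(z)^{-1})_{\ell\ell}$ over a small circle around $z(w_\ell)$. By \eqref{eq:M}, the sum of squared overlaps in the theorem converges to the residue $z'(w_\ell)/m_\ell'(w_\ell)>0$, which is the stated expression.

For the lower bound at the edge, the first limit in Lemma \ref{lem:flow} shows that the empirical spectral measure of $S$ converges in probability to a deterministic measure $\nu$. It is supported in $(-\infty,z_+]$. It satisfies $d_0\int(z(w)-t)^{-1}\nu(\dd t)=w$ for small $w$, and hence for all $w\in(0,1)$. If $z_+$ were outside the support, we could differentiate at $w=1$, and $z'(1)=0$ would give $0=1$. Thus $z_+$ is in the support, and $\mu_j\ge z_+-o_\p(1)$ for every fixed $j$.

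Finally, let $\gamma_\ell\le\gamma_c$. For $w<1$ close to $1$, differentiating \eqref{eq:M} gives
\[
\langle\wt\bu(\ell),\bu(\ell)\rangle^2\le(z(w)-\mu_\ell)^2\,\bu(\ell)^T(z(w)-S)^{-2}\bu(\ell)\to\frac{(z(w)-z_+)^2\,m_\ell'(w)}{z'(w)\,m_\ell(w)^2}.
\]
Here $m_\ell(w)\ge c(1-w)$. Also $z(w)-z_+\le(1-w)|z'(w)|$, because $|z'|$ decreases on $(0,1]$. The right side is therefore at most $C|z'(w)|$, which tends to $0$ as $w\uparrow1$. \qed

\subsection{Proof of Theorem \ref{thm:norec}}\label{app:norec}

For $c>0$ and $0<t\le1$, define
\begin{equation}\label{eq:Psi}
\Psi(c,t)=\min_{\vartheta<1/(1+t)}\Big[c-1-\log c-\vartheta c-\frac12\log\big((1-\vartheta)^2-\vartheta^2t^2\big)\Big].
\end{equation}
The last term equals $\log\E e^{\vartheta(\zeta^2+\zeta'^2)/2}$ for standard Gaussians $\zeta,\zeta'$ with correlation $\pm t$. The bound $\Psi(c,t)\le t^2(c-1)^2/2$ fails for small $c$. The next lemma shows that the positive spike compensates for this failure.

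\begin{lem}\label{lem:Psi}
If $0<c_-<1$ and $c_+c_->1$, then for $0<t\le1$
\[
\Psi(c_+,t)+\Psi(c_-,t)<\frac{t^2}2\big((c_+-1)^2+(c_--1)^2\big).
\]
\end{lem}

\begin{proof}
The function minimized in \eqref{eq:Psi} is strictly convex. Substitute $\vartheta=p/(1+p)$ with $-1<p<1/t$. The minimizer is then determined by
\[
c=\frac{(1+p)(1+pt^2)}{1-p^2t^2},\qquad\text{where}\qquad\frac{\dd c}{\dd p}=\frac{(1+pt^2)^2+t^2(1+p)^2}{(1-p^2t^2)^2}>0 .
\]
In particular it depends continuously on $(c,t)$, and $p=0$ at $c=1$. Put $\sigma=t(1+p)/(1+pt^2)$. This quantity is nondecreasing in $p$ and equals $t$ at $c=1$. Direct computation gives
\[
\partial_c\Psi=\frac{pt^2}{1+pt^2},\qquad\partial_c^2\Psi=\frac{\sigma^2}{c^2(1+\sigma^2)},\qquad\frac\sigma c=\frac{t(1-p^2t^2)}{(1+pt^2)^2},\qquad\sigma(1-t^2)=ct(1-\sigma^2).
\]
Let $f(c)=t^2(c-1)^2/2-\Psi(c,t)$ and $f_0=t^4/(1+t^2)$. Then $f(1)=f'(1)=0$. We claim that
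\begin{equation}\label{eq:f2}
f''(c)\ge f_0\quad(c\ge1),\qquad c^4f''(c)\ge-f_0\quad(c\le1).
\end{equation}
For $c\ge1$ this follows from $\sigma\ge t$ and $\sigma/c\le t$. Let $c\le1$, so that $\sigma\le t$. If $t^2\ge1/4$, then
\[
-c^4f''(c)\le t^2\Big(\frac{c^2}{1+t^2}-c^4\Big)\le\frac{t^2}{4(1+t^2)^2}\le f_0 .
\]
If $t^2\le1/4$, let $\kappa=\sigma/(ct)=(1-\sigma^2)/(1-t^2)\ge1$. Then $\sigma\ge ct$, and so $\kappa\le1+\frac43t^2(1-c^2)\le\frac43$. Since $c^4(1-c^2)\le4/27$,
\[
-c^4f''(c)\le c^4t^2(\kappa^2-1)\le\tfrac{28}9\,t^4c^4(1-c^2)\le\tfrac12t^4\le f_0 .
\]
This proves \eqref{eq:f2}. For $c\ge1$, Taylor's formula and the substitution $r\mapsto1/r$ now give
\[
f(c)+f(1/c)=\int_1^c(c-r)\Big(f''(r)+\frac{f''(1/r)}{cr^3}\Big)\dd r\ge f_0\int_1^c(c-r)\Big(1-\frac rc\Big)\dd r\ge0 .
\]
Since $f$ increases strictly on $[1,\infty)$, we conclude that $f(c_+)>f(1/c_-)\ge-f(c_-)$.
\end{proof}

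\begin{proof}[Proof of Theorem \ref{thm:norec}]
\emph{Step 1: Reduction to rank one.} Condition on the columns $\bu(m)$ with $m\ne\ell$, and multiply $Y$ by the inverse of $I+\sum_{m\ne\ell}\gamma_m\bu(m)\bu(m)^T$. By orthogonality, the result is the rank-$1$ model with $\bu=\bu(\ell)$ and $\gamma=\gamma_\ell$. Its prior $\pi$ satisfies \eqref{eq:tail}, and all estimates below are uniform over such priors. By \eqref{eq:tail}, w.h.p.\ $\bu$ belongs to the set $\mathcal S_N$ of unit vectors with $\|\bu\|_\infty\le N^{-1/2}\log N$.

Let $\bu'$ be a sample from the posterior, conditionally independent of $\bu$ given $Y$. Then
\[
\E\langle\wh\bu,\bu\rangle^2\le\E\big\|\E[\bu\bu^T|Y]\big\|_F\le\big(\E\langle\bu,\bu'\rangle^2\big)^{1/2}.
\]
So it suffices to prove that $\p(|\langle\bu,\bu'\rangle|\ge\epsilon)\to0$ for each $\epsilon\in(0,1)$.

\emph{Step 2: A typical event.} Let $c_\pm=1+\lambda_\pm(\gamma)$, and let $\zeta_j^\pm(\bu)$ be the coordinates of $q(\by_j)^T\bu$ in an orthonormal eigenbasis of $D_\gamma$. Under $\p_{\bu}$, a column is $\by=\bx+\gamma\xi\bu$ with $\xi=\langle\bu,\bx\rangle$. By Taylor's theorem and \eqref{eq:LDE},
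\begin{align*}
q(\by)^T\bu&=(I+\gamma ba^T)\,q(\bx)^T\bu+o(1),\\
\sum_i\log\frac{g(x_i)}{g(y_i)}-\log(1+\gamma)&=\gamma\xi\langle\bu,h(\bx)\rangle+\frac{\gamma^2F}2\xi^2-\log(1+\gamma)+o(1),
\end{align*}
where the errors tend to $0$ in $L^2$, uniformly in $\bu\in\mathcal S_N$. By Lyapunov's CLT, the first line converges in law to $\caN(0,I+D_\gamma)$. The second line is the log-LR of one column. Its variance is bounded, and its mean tends to
\[
I_\gamma=\gamma+\frac{\gamma^2F}2-\log(1+\gamma)=\frac12\sum_\pm(c_\pm-1-\log c_\pm).
\]
For $\eta,B>0$, let $\caG_{\bu}$ be the event that
\[
\log\caL_{\bu}\le N(I_\gamma+\eta)\qquad\text{and}\qquad\Big|\frac1N\sum_j\big(\zeta_j^\pm(\bu)^2\wedge B\big)-c_\pm\Big|\le\eta\quad\text{for both signs}.
\]
If $B$ is large enough in terms of $\eta$, Chebyshev's inequality gives $\p_{\bu}(\caG_{\bu})\to1$ uniformly on $\mathcal S_N$.

\emph{Step 3: The second moment at large overlaps.} Let $\bu,\bu'\in\mathcal S_N$ with $t=|\langle\bu,\bu'\rangle|\ge\epsilon$. Let $\vartheta_\pm$ be the minimizers in \eqref{eq:Psi} for $(c_\pm,t)$. For $t\in[\epsilon,1]$ they are bounded, and $\vartheta_\pm(1+t)$ stays away from $1$. By Markov's inequality,
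\[
\frac1N\log\E_0\big[\caL_{\bu}\caL_{\bu'}\mathbf 1_{\caG_{\bu}\cap\caG_{\bu'}}\big]\le2I_\gamma-\sum_\pm\vartheta_\pm c_\pm+C\eta+\log\E_0\exp\Big(\sum_\pm\frac{\vartheta_\pm}2\big(\zeta_1^\pm(\bu)^2\wedge B+\zeta_1^\pm(\bu')^2\wedge B\big)\Big).
\]
Under $\p_0$, the two pairs $(\zeta_1^\pm(\bu),\zeta_1^\pm(\bu'))$ are asymptotically independent pairs of standard Gaussians with correlation $\langle\bu,\bu'\rangle$. The last integrand is bounded and Lipschitz. Its expectation is therefore within $o(1)$ of the Gaussian one, uniformly in $\bu$ and $\bu'$. As $B\to\infty$, the Gaussian expectation converges to its untruncated value, uniformly in $t\in[\epsilon,1]$. So for large $B$ and $N$, the right side is at most $\Psi(c_+,t)+\Psi(c_-,t)+(C+1)\eta$.

We have $c_+c_-=(1+\gamma)^2>1$ and $\sum_\pm(c_\pm-1)^2=K(\gamma,\gamma)\le d_0$. By Lemma \ref{lem:Psi} and compactness, for small $\eta$ there is $c>0$ such that
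\begin{equation}\label{eq:large}
\E_0\big[\caL_{\bu}\caL_{\bu'}\mathbf 1_{\caG_{\bu}\cap\caG_{\bu'}}\big]\le e^{N(d_0t^2/2-c)}\qquad(\epsilon\le t\le1).
\end{equation}

\emph{Step 4: Conclusion.} The triple $(\bu,\bu',Y)$ has density $\caL_{\bu}\caL_{\bu'}/\caL$ with respect to $\pi\otimes\pi\otimes\p_0$, which is symmetric in $\bu$ and $\bu'$. Hence w.h.p.\ both vectors lie in $\mathcal S_N$ and $\caG_{\bu}\cap\caG_{\bu'}$ occurs. Also $\p_1(\caL\le1/N)\le1/N$. By \eqref{eq:large},
\[
\p(|\langle\bu,\bu'\rangle|\ge\epsilon)\le o(1)+Ne^{-cN}\iint e^{Nd_0\langle\bu,\bu'\rangle^2/2}\,\dd\pi\,\dd\pi .
\]
Integrating \eqref{eq:tail} gives $\iint e^{(M-k)\langle\bu,\bu'\rangle^2/2}\dd\pi\,\dd\pi\le1+M$. Since $Nd_0=M+o(N)$, the double integral above is $e^{o(N)}$, and the claim follows.
\end{proof}

\section{Proof of CLTs}\label{app:clt}

We will use the following identity, obtained by integration by parts. If $f$ and its derivatives grow at most polynomially, then
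\begin{equation}\label{eq:sibp}
\E[fs_\gamma]=\gamma\E[xf']+\frac{\gamma^2}2\E f''.
\end{equation}

\subsection{Proof of Theorem \ref{thm:CLT}}

\begin{lem}\label{lem:G}
Assume the conditions of Theorem \ref{thm:CLT}. Let $\omega,\omega'<\gamma_c$, $0<\tau\le1$, and $n=\lfloor\tau N\rfloor$. Then, in $L^1$,
\[
\bu(\ell)^T\check G_n(\omega)\bu(\ell)\to\frac1{d_0-\tau K(\omega,\gamma_\ell)}-\frac1{d_0},\qquad
\frac1N\Tr\check G_n(\omega)\check G_n(\omega')\to\frac1{d_0-\tau K(\omega,\omega')}-\frac1{d_0}.
\]
\end{lem}

\begin{proof}
For $w\le w_*$, the Cauchy--Schwarz inequality gives $w\Tr(D_\omega(w)D_{\gamma_\ell})\le\sqrt{d_0K(\gamma_\ell,\gamma_\ell)}<d_0$. So all $m_\ell(w)$ are positive, and \eqref{eq:count} gives $\lambda_{\max}(S_n(\omega))\le z_\tau(w_*)+o_\p(1)$. Moreover,
\[
z_\tau(1)-z_\tau(w_*)=\int_1^{w_*}\Big(\frac{d_0}{w^2}-\tau\Tr D_\omega(w)^2\Big)\dd w\ge z_1(1)-z_1(w_*)>\delta .
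\]
Hence $G_n(\omega)=(z_\tau(1)-S_n(\omega))^{-1}$ w.h.p., and the resolvent at $z_\tau(w)$ is w.h.p.\ bounded for complex $w$ near any compact subinterval of $(0,1]$.

The limits in Lemma \ref{lem:flow} have no poles for $w,w'\in(0,1]$, again by the Cauchy--Schwarz inequality. We continue them to $w=w'=1$, one variable at a time. This shows that $\bu(\ell)^TG_n(\omega)\bu(\ell)$ and $N^{-1}\Tr G_n(\omega)G_n(\omega')$ converge to the first terms of the stated limits. Since $\|U\|_\infty\to0$, it also shows that $(G_n)_{ii}\to1/d_0$ for every deterministic sequence $i=i(N)$. As $\|G_n\|\le1/\delta$, all these limits hold in $L^1$, and $\max_i\E|(G_n)_{ii}-1/d_0|\to0$. Subtracting the diagonals finishes the proof.
\end{proof}

For a symmetric matrix $A$ with zero diagonal, let
\[
\Phi_{\omega,A}(\by)=\frac NM\sum_is_\omega(y_i)+\sum_{i<j}A_{ij}\,q(y_i)^TD_\omega q(y_j).
\]
Then $L_\omega=N^{-1}\sum_n\Phi_{\omega,\check G_{n-1}(\omega)}(\by_n)$.

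\begin{lem}\label{lem:column}
Let $\by=(I+U\Gamma U^T)\bx$ and $\Delta=\Phi_{\omega,A}(\by)-\Phi_{\omega,A}(\bx)$. Uniformly in deterministic $A$ as above with $\|A\|\le1/\delta$,
\[
\E\Delta=\sum_\ell\Big(\frac{\E[s_\omega s_{\gamma_\ell}]}{d_0}+\frac{K(\omega,\gamma_\ell)}2\,\bu(\ell)^TA\bu(\ell)\Big)+o(1),\qquad\E\Delta^2=o(N).
\]
\end{lem}

\begin{proof}
Note that $\E\Phi_{\omega,A}(\bx)=0$. Fix $i\ne j$ and let $\xi^\circ=\sum_{l\ne i,j}U_lx_l$. For $\alpha,\alpha'$ in the unit ball of $\R^k$, define
\[
\varphi(\alpha,\alpha')=\E\big[q(x_i+\alpha^T\Gamma\xi)^TD_\omega\,q(x_j+\alpha'^T\Gamma\xi)\big],\qquad\xi=\xi^\circ+\alpha x_i+\alpha'x_j .
\]
Then $\varphi(U_i,U_j)=\E[q(y_i)^TD_\omega q(y_j)]$. The derivatives of $\varphi$ up to order four are bounded uniformly in $i$, $j$, and $N$. Since $q$ is odd and $g$ is even, $\varphi$ is odd in $\alpha$ and odd in $\alpha'$. It therefore equals its bilinear Taylor term up to $O(\|\alpha\|\|\alpha'\|(\|\alpha\|^2+\|\alpha'\|^2))$. That term is
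\[
2(a^TD_\omega b)\,\alpha^T\Gamma\alpha'+(b^TD_\omega b)\,\alpha^T\Gamma\,\E[\xi^\circ\xi^{\circ T}]\,\Gamma\alpha',\qquad\E[\xi^\circ\xi^{\circ T}]=I-U_iU_i^T-U_jU_j^T .
\]
Since $2\gamma\,a^TD_\omega b+\gamma^2b^TD_\omega b=K(\omega,\gamma)$, we obtain
\[
\E[q(y_i)^TD_\omega q(y_j)]=\sum_\ell K(\omega,\gamma_\ell)u_i(\ell)u_j(\ell)+O\big(\|U_i\|^3\|U_j\|+\|U_i\|\|U_j\|^3\big).
\]
We have $\sum_j|A_{ij}|\|U_j\|\le\sqrt k\|A\|$, so the errors contribute $O(\sum_i\|U_i\|^3)=o(1)$ in total. In the same way, since $s_\omega$ is even,
\[
\E s_\omega(y_i)=\sum_\ell u_i(\ell)^2\Big(\gamma_\ell\E[xs_\omega']+\frac{\gamma_\ell^2}2\E s_\omega''\Big)+O(\|U_i\|^4).
\]
Together with \eqref{eq:sibp}, these two expansions give $\E\Delta$.

For the second moment, let $\xi_\ell=\langle\bu(\ell),\bx\rangle$, and write $q(\by)-q(\bx)=E_1+E_2$ with $E_1=\sum_\ell\gamma_\ell\xi_\ell\diag(\bu(\ell))q'(\bx)$. All bounds that follow hold in every $L^p$. By Taylor's theorem, $\|E_1\|_F=O(1)$ and $\|E_2\|_F=O(\|U\|_\infty)$. Hence $E_2^TAq(\bx)=o(\sqrt N)$, and the terms quadratic in $E_1+E_2$ are $O(1)$. The matrix $\diag(\bu(\ell))A$ has zero trace and bounded Frobenius norm. Writing $q'=b+(q'-b)$ and applying \eqref{eq:LDE} gives $E_1^TAq(\bx)=O(1)$. Finally, $s_\omega'$ is centered, so
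\[
\sum_i\big(s_\omega(y_i)-s_\omega(x_i)\big)=\sum_\ell\gamma_\ell\xi_\ell\,\bu(\ell)^Ts_\omega'(\bx)+O(1)=O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
Let $L_\omega^0=N^{-1}\sum_n\Phi_{\omega,\check G_{n-1}(\omega)}(\bx_n)$. Its summands are martingale differences for the filtration generated by the columns. By \eqref{eq:LDE}, their fourth moments are $O(N^{-2})$. The predictable covariation of $L_\omega^0$ and $L_{\omega'}^0$ is
\[
\frac NM\E[s_\omega s_{\omega'}]+\frac{K(\omega,\omega')}2\int_0^1\frac1N\Tr\check G_{\lfloor\tau N\rfloor}(\omega)\check G_{\lfloor\tau N\rfloor}(\omega')\,\dd\tau .
\]
It converges in $L^1$ to $V(\omega,\omega')$, by Lemma \ref{lem:G}, bounded convergence, and the identity
\begin{equation}\label{eq:int}
\frac K2\int_0^1\Big(\frac1{d_0-\tau K}-\frac1{d_0}\Big)\dd\tau=-\frac12\log\Big(1-\frac K{d_0}\Big)-\frac K{2d_0}.
\end{equation}
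By the martingale CLT, $(L^0_\omega)$ converges in finite-dimensional distributions to a centered Gaussian process with covariance $V$.

Write $L_\omega-L_\omega^0=N^{-1}\sum_n\Delta_n$, and apply Lemma \ref{lem:column} conditionally on the first $n-1$ columns. Replacing each $\Delta_n$ by its conditional mean causes an error of variance $N^{-2}\cdot N\cdot o(N)=o(1)$. By Lemma \ref{lem:G} and \eqref{eq:int}, the average of the conditional means converges in $L^1$ to $\sum_\ell V(\omega,\gamma_\ell)$.
\end{proof}

\subsection{The second moment at small overlaps}

Let $p_0$ and $p_U$ be the densities of one column $\by$ under $\p_0$ and $\p_U$. Let $\caU_N$ be the set of orthonormal $k$-frames with $\|U\|_\infty\le N^{-1/2}\log N$ and $\sum_{i,\ell}u_i(\ell)^4\le4k/M$. For a small constant $\epsilon>0$, depending only on $g$, let
\[
\chi_U(\by)=\mathbf 1\big\{\|\by\|_\infty\le N^\epsilon,\ \|U^T\by\|\le\log N\big\}.
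\]

\begin{lem}\label{lem:small}
For $U,U'\in\caU_N$, let $R=U^TU'$, $r=\|R\|_F$, and $Q_{\ell m}=\sum_iu_i(\ell)^2u_i'(m)^2$. Put $K_{\ell m}=K(\gamma_\ell,\gamma_m)$ and $\kappa_{\ell m}=\E[s_{\gamma_\ell}s_{\gamma_m}]-K_{\ell m}/2$. There are constants $r_0,C>0$ such that, for $r\le r_0$ and large $N$,
\[
\int\chi_U\chi_{U'}\frac{p_Up_{U'}}{p_0}\,\dd\by\le\exp\Big(\sum_{\ell,m}\Big(\frac{K_{\ell m}}2R_{\ell m}^2+\kappa_{\ell m}Q_{\ell m}\Big)+C\big(r^3+N^{-5/4}\big)\Big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: Change of variables.} Let $P=U\Gamma U^T$ and $J=I-(I+P)^{-1}$, so that $p_U(\by)=\det(I-J)\,p_0(\by-J\by)$. Define $P'$ and $J'$ from $U'$ in the same way. Substitute
\[
\bx=\by-\bt-\bt',\qquad\bt=J\by,\qquad\bt'=J'\by .
\]
We have $I-J-J'=(I-J)(I-PP')(I-J')$ and $\det(I-PP')=\det(I_k-\Gamma R\Gamma R^T)$, so the substitution is invertible for small $r_0$. Hence
\begin{equation}\label{eq:cov}
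\int\chi_U\chi_{U'}\frac{p_Up_{U'}}{p_0}\,\dd\by=\frac{\E[\chi_U\chi_{U'}e^\Xi]}{\det(I_k-\Gamma R\Gamma R^T)},
\end{equation}
where $\bx$ now has i.i.d.\ entries with density $g$, and
\[
\Xi=\log\frac{p_0(\bx+\bt)\,p_0(\bx+\bt')}{p_0(\bx)\,p_0(\bx+\bt+\bt')}=\sum_it_it_i'\int_0^1\!\!\int_0^1h'(x_i+st_i+s't_i')\,\dd s\,\dd s'.
\]
Let $\zeta=(\xi,\xi')=(U^T\bx,U'^T\bx)$. The relations $\bt=P(\bx+\bt')$ and $\bt'=P'(\bx+\bt)$ show that $\bt=U\eta$ and $\bt'=U'\eta'$, where $\eta$ and $\eta'$ are linear functions of $\zeta$ with
\begin{equation}\label{eq:eta}
\eta=\Gamma\xi+\Gamma R\Gamma\xi'+O(r^2\|\zeta\|),\qquad\eta'=\Gamma\xi'+\Gamma R^T\Gamma\xi+O(r^2\|\zeta\|).
\end{equation}

Put $\rho_i=\|U_i\|+\|U_i'\|$. Then $\max_i\rho_i\le CN^{-1/2}\log N$ and $\sum_i\rho_i^4\le C/N$. By Taylor's theorem, $\Xi=\Xi_0+\dots+\Xi_4$, where $\Xi_4$ is the remainder and
\begin{align*}
\Xi_0&=F\eta^TR\eta',&\Xi_1&=\sum_it_it_i'\,(h'(x_i)-F),\\
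\Xi_2&=\frac12\sum_it_it_i'(t_i+t_i')\,h''(x_i),&\Xi_3&=\sum_it_it_i'\Big(\frac{t_i^2}6+\frac{t_it_i'}4+\frac{t_i'^2}6\Big)h'''(x_i).
\end{align*}
The functions $h'-F$ and $h''$ are centered. Factoring out the coordinates of $\eta,\eta'$ and using \eqref{eq:LDE} and H\"older's inequality, we find for each $p$
\begin{equation}\label{eq:sizes}
\|\Xi_0\|_p\le C_pr,\quad\|\Xi_1\|_p\le\frac{C_p}{\sqrt N},\quad\|\Xi_2\|_p+\|\Xi_3\|_p\le\frac{C_p\log N}N,\quad\|\Xi_4\|_p\le\frac{C_p\log N}{N^{3/2}}.
\end{equation}

\emph{Step 2: An exponential moment.} We claim that $\E[\chi_U\chi_{U'}e^{2|\Xi|}]\le C$. If $\chi_U\chi_{U'}=1$, then $\|\eta\|,\|\eta'\|\le\log N$, $\|\zeta\|\le6\log N$, and $\|\bx\|_\infty\le2N^\epsilon$. For small $\epsilon$ it follows that
\[
|\Xi|\le Cr\|\zeta\|^2+(\log N)^2\sum_{\ell,m}|A_{\ell m}|+1,\qquad A_{\ell m}=\sum_iu_i(\ell)u_i'(m)(h'(x_i)-F).
\]
Condition on $\|\bx\|_\infty\le2N^\epsilon$. The $x_i$ remain independent and symmetric, with variance at most $1$. By Bernstein's inequality, each coordinate of $\zeta$ exceeds $s$ in absolute value with probability at most $2e^{-s^2/4}$, for $s\le6\log N$. So for any fixed $C'$, the variable $e^{C'r\|\zeta\|^2}\mathbf 1\{\|\zeta\|\le6\log N\}$ has bounded expectation if $r_0$ is small.

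The sum $A_{\ell m}$ has conditional mean $O(1/N)$, and its terms are bounded by $CN^{C\epsilon}\rho_i^2$. By Hoeffding's lemma, $\exp(C'(\log N)^2|A_{\ell m}|)$ also has bounded expectation. H\"older's inequality proves the claim.

Now use $e^\Xi\le1+\Xi+\Xi^2/2+|\Xi|^3e^{|\Xi|}$. Since $1+\Xi+\Xi^2/2\ge0$, the indicators can be dropped from that part. By the claim, \eqref{eq:sizes}, and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:expand}
\E[\chi_U\chi_{U'}e^\Xi]\le1+\E\Xi+\tfrac12\E\Xi^2+C(r^3+N^{-3/2}).
\end{equation}

\emph{Step 3: The first two moments.} Write $\simeq$ for equality up to $O(r^3+N^{-5/4})$. This absorbs $\sum_i\rho_i^5$ and, by Young's inequality, $r\log N/N$. By \eqref{eq:sizes},
\[
\E\Xi\simeq\E[\Xi_0+\Xi_1+\Xi_2+\Xi_3],\qquad\E\Xi^2\simeq\E(\Xi_0+\Xi_1)^2 .
\]
We have $\E[\xi\xi^T]=\E[\xi'\xi'^T]=I$ and $\E[\xi\xi'^T]=R$. The fourth moments of $\zeta$ are those of a standard Gaussian vector up to $O(r+1/N)$. Hence, by \eqref{eq:eta},
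\begin{gather*}
-\log\det(I_k-\Gamma R\Gamma R^T)\simeq\sum_{\ell,m}\gamma_\ell\gamma_mR_{\ell m}^2,\\
\E\Xi_0\simeq F\sum_{\ell,m}\gamma_\ell\gamma_m(1+\gamma_\ell+\gamma_m)R_{\ell m}^2,\qquad
\tfrac12\E\Xi_0^2\simeq\frac{F^2}2\sum_{\ell,m}\gamma_\ell^2\gamma_m^2R_{\ell m}^2 .
\end{gather*}
By \eqref{eq:K}, these three terms add up to $\frac12\sum_{\ell,m}K_{\ell m}R_{\ell m}^2$.

For the other terms, let $\mathcal P$ be a polynomial in $\zeta$ of bounded degree with bounded coefficients, and write $\partial_i=\partial/\partial x_i$. Expanding $\mathcal P$ in $x_i$ gives, for $f$ of polynomial growth,
\begin{equation}\label{eq:cum}
\E[\mathcal Pf(x_i)]=\E\mathcal P\,\E f+\E[xf]\,\E[\partial_i\mathcal P]+\tfrac12\Cov(x^2,f)\,\E[\partial_i^2\mathcal P]+O(\rho_i^3),
\end{equation}
where $\E[\partial_i^j\mathcal P]=O(\rho_i^j)$. By \eqref{eq:eta}, up to errors $O(r\rho_i^2)$,
\[
\partial_it_i=\sum_\ell\gamma_\ell u_i(\ell)^2,\qquad\E t_i^2=\sum_\ell\gamma_\ell^2u_i(\ell)^2,\qquad\E[t_it_i']=0,
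\]
and likewise for $t_i'$. Up to errors $O((r+1/N)\rho_i^4)$, we also have $\E[t_i^2t_i'^2]=\E t_i^2\,\E t_i'^2$ and $\E[t_i^3t_i']=\E[t_it_i'^3]=0$. Since $h'-F$ is even and $h''$ is odd, \eqref{eq:cum} gives $\E[\Xi_0\Xi_1]=O(r/N)$ and
\begin{align*}
\E\Xi_1&\simeq(\E[x^2h']-F)\sum_{\ell,m}\gamma_\ell\gamma_mQ_{\ell m},\\
\E\Xi_2&\simeq\tfrac12\E[xh'']\sum_{\ell,m}\gamma_\ell\gamma_m(\gamma_\ell+\gamma_m)Q_{\ell m},\\
\E\Xi_3&\simeq\tfrac14\E h'''\sum_{\ell,m}\gamma_\ell^2\gamma_m^2Q_{\ell m}.
\end{align*}
The function $f=h'-F$ is orthogonal to $1$ and $x$, so $\E[\mathcal Pf(x_i)f(x_j)]=O(\rho_i^2\rho_j^2)$ for $i\ne j$. The off-diagonal terms of $\E\Xi_1^2$ therefore sum to $O(N^{-2})$, and the diagonal terms give
\[
\tfrac12\E\Xi_1^2\simeq\tfrac12\big(\E[(h')^2]-F^2\big)\sum_{\ell,m}\gamma_\ell^2\gamma_m^2Q_{\ell m}.
\]
On the other hand, \eqref{eq:sibp} and $\E[hh'']=\E h'''$ give
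\[
\E[s_\gamma s_{\gamma'}]=\gamma\gamma'\big(1+\E[x^2h']\big)+\frac{\gamma\gamma'(\gamma+\gamma')}2\big(2F+\E[xh'']\big)+\frac{\gamma^2\gamma'^2}4\big(2\E[(h')^2]+\E h'''\big).
\]
Comparing with \eqref{eq:K}, we see that the four coefficients of $Q_{\ell m}$ add up to $\kappa_{\ell m}$. The lemma follows from \eqref{eq:cov}, \eqref{eq:expand}, and $1+s\le e^s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LR}}

\emph{Step 1: A good event.} Let $U$ be the spike, and let $U'$ be a conditionally independent sample from the posterior. Fix a small $r_1\in(0,r_0]$. Let $\mathcal E$ be the event that $U,U'\in\caU_N$, that $\chi_U(\by_j)=\chi_{U'}(\by_j)=1$ for all $j$, and that $\|U^TU'\|_F\le r_1$.

We check that $\p(\mathcal E)\to1$. Both priors give $\caU_N$ probability $1-o(1)$. For $U\in\caU_N$, w.h.p.\ all $|x_{ij}|\le N^\epsilon/2$. Conditionally on this, Bernstein's inequality and a union bound give $\max_j\|U^T\bx_j\|\le\log N/(1+\gamma_1)$ w.h.p., and then $\chi_U(\by_j)=1$ for all $j$. The same holds for $U'$, because $(U',Y)$ and $(U,Y)$ have the same law. Finally, Theorem \ref{thm:norec} with $\wh\bu=\bu'(m)$ gives $\E\|U^TU'\|_F^2\to0$.

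\emph{Step 2: The second moment.} The triple $(U,U',Y)$ has density $\caL_U\caL_{U'}/\caL$ with respect to $\pi\otimes\pi\otimes\p_0$. Since the columns are independent, Lemma \ref{lem:small} gives
\begin{equation}\label{eq:second}
\E[\caL\mathbf 1_{\mathcal E}]\le\iint_{U,U'\in\caU_N,\ r\le r_1}\exp\Big(N\sum_{\ell,m}\Big(\frac{K_{\ell m}}2R_{\ell m}^2+\kappa_{\ell m}Q_{\ell m}\Big)+CNr^3+o(1)\Big)\dd\pi\,\dd\pi .
\end{equation}
Under $\pi\otimes\pi$, the matrix $\sqrt MR$ converges in law to a matrix of i.i.d.\ standard Gaussians, and $MQ_{\ell m}\to1$ in probability. For the spherical prior, this is seen by orthonormalizing Gaussian vectors.

Moreover, $\E e^{sMr^2/2}$ is bounded in $M$ for each $0<s<1$. For the Rademacher prior it is at most $(1-s)^{-1/2}$, by Gaussian linearization. For the spherical prior, $R$ is a $k\times k$ corner of a Haar orthogonal matrix. Its density on $\{\|R\|<1\}$ is proportional to $\det(I-R^TR)^{(M-2k-1)/2}$ \cite[Chapter 7]{Eat}, and it is therefore at most $CM^{k^2/2}e^{-(M-2k-1)r^2/2}$.

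On $\caU_N$ the quantities $NQ_{\ell m}$ are bounded, and $K_{\ell m}\le K_{11}<d_0$. So the integrand in \eqref{eq:second} is uniformly integrable once $K_{11}+2Cr_1<d_0$. The right side of \eqref{eq:second} then converges to
\[
\prod_{\ell,m}\Big(1-\frac{K_{\ell m}}{d_0}\Big)^{-1/2}e^{\kappa_{\ell m}/d_0}=e^{V_\Gamma}.
\]
Together with Step 1, this shows that for every $B>0$
\begin{equation}\label{eq:trunc}
\limsup_{N\to\infty}\E_1[\caL\wedge B]\le e^{V_\Gamma}.
\end{equation}

\emph{Step 3: Identification of the LR.} Let $L=\sum_\ell L_{\gamma_\ell}$. By Theorem \ref{thm:CLT}, $L\Rightarrow\caN(0,V_\Gamma)$ under $\p_0$, and $L\Rightarrow\caN(V_\Gamma,V_\Gamma)$ under $\p_1$. Put $f=e^{L-V_\Gamma/2}\wedge(B/2)$. Then
\[
(\caL\wedge B-f)^2\le\caL\,(\caL\wedge B)-2\caL f+f^2,
\]
because the difference of the two sides is $(\caL-B)_+(B-2f)\ge0$.

Let $W$ be a random variable with $\log W\sim\caN(-V_\Gamma/2,V_\Gamma)$, and let $W_B=W\wedge(B/2)$. Then $\E W^2=e^{V_\Gamma}$. The two Gaussian limits give $\E_0f^2\to\E W_B^2$ and $\E_1f\to\E[WW_B]$. Taking $\E_0$ in the inequality above and using \eqref{eq:trunc}, we obtain
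\[
\limsup_{N\to\infty}\E_0(\caL\wedge B-f)^2\le\E(W-W_B)^2,
\]
which tends to $0$ as $B\to\infty$. Both $\caL$ and $L$ are tight under $\p_0$. Hence $\caL-e^{L-V_\Gamma/2}\to0$ in $\p_0$-probability, and so $\log\caL=L-V_\Gamma/2+o_\p(1)$ under $\p_0$.

In particular $\caL\Rightarrow W$ under $\p_0$, with $W>0$ and $\E W=1$. By Le Cam's first lemma, $\p_0$ and $\p_1$ are mutually contiguous. The expansion of $\log\caL$ therefore holds under $\p_1$ as well. \qed

\end{document}
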